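# The Semi-Random Price of Opportunity Fairness: All Distributions, Weights, and General Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study allocation problems in which an adversary chooses the constraints and the agents are then assigned independently to $C$ groups according to a distribution $p$. For unweighted matroids of linear rank, Castera et al. found the largest Price of opportunity Fairness (PoF) compatible with a given value of $\max_c p_c$. We first determine the worst-case PoF for *every* $p$, as a closed form $\Phi(p)$. Our bound applies to any matroid of rank $N$, with a relative error $O(C/\sqrt N)$ that depends on neither $p$ nor the number of agents. We then allow individual weights, a case left open in that work, and finally arbitrary hereditary constraints. In both settings we find the exact worst case as a function of $\max_c p_c$. For every $p$, the PoF in these two settings is at most $2\Phi(p)$ and $4\Phi(p)$ respectively, and both constants are optimal.

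## 1 Introduction

A planner who fills jobs, university seats or resettlement places must often balance total welfare against the treatment of protected groups. The *Price of Fairness* [2, 6] measures this tension by comparing the best allocation with the best fair one.

Castera, Garrido-Lucero, Loiseau, Mauras, Molina and Perchet [7] introduced **opportunity fairness**, under which all groups obtain the same fraction of what they could obtain alone. Their central result [7, Theorem 4.8] concerns an arbitrary matroid whose elements are colored at random according to $p$. It gives the worst PoF over all $p$ with a prescribed largest entry $\pi$, and it implies that fairness is asymptotically free when $\pi\le 1/(C-1)$.

That theorem has four restrictions. It sees $p$ only through $\pi$. It is a limit statement for matroids whose rank is proportional to the number of agents. All agents must have the same value, and individual weights are identified in [7, Section 5] as requiring new techniques. Finally, the constraint must be a matroid, which excludes budgets and conflicts between agents.

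**Contributions.** We address each restriction.

1. *Every distribution:* For unweighted matroids we give the worst-case PoF for each $p$ in closed form (Theorem 4.1). This value $\Phi(p)$ can be smaller than the bound of [7] by a factor of order $C$.
2. *Finite markets:* We need no relation between the rank and the number of agents. Rank $N\gg C^2$ suffices uniformly in $p$, and $N\gg C\log C$ suffices when $\pi\le1/(C-1)$. Both orders are optimal (Proposition 4.3).
3. *Individual weights:* For weighted matroids we find the exact worst case as a function of $\pi$, and prove the sharp bound $2\Phi(p)$ (Theorem 4.4). With two groups and minority share $p_1$, the worst case is $2/(1+\sqrt{2p_1})$.
4. *General constraints:* For arbitrary hereditary constraints and weights we again find the exact worst case as a function of $\pi$. It is at most $C+1-1/\pi$. We also prove the sharp bound $4\Phi(p)$ (Theorem 4.6).

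In summary, *the single quantity $\Phi(p)$ controls the cost of opportunity fairness up to a factor of four, whatever the constraints and weights.* Related work is discussed in Appendix A, and all proofs are given in full in Appendix B.

## 2 Model

### 2.1 Markets and Random Colorings

A **market** consists of a finite set $E$ of agents, a family $\mathcal I\subseteq 2^E$ of feasible sets closed under taking subsets, and weights $w\in[0,1]^E$. Its **value** is $N=\max_{I\in\mathcal I}w(I)>0$. We consider three nested classes: matroids with unit weights (mat), matroids with arbitrary weights (wt), and all markets (gen).

Fix $C\ge2$ and a distribution $p$, ordered so that $0<p_1\le\dots\le p_C=\pi$. Write $p_\Lambda=\sum_{c\in\Lambda}p_c$ and $P_k=p_1+\dots+p_k$. Each agent independently joins group $E_c$ with probability $p_c$. Let $r(\Lambda)$ be the largest weight of a feasible subset of $E_\Lambda=\bigcup_{c\in\Lambda}E_c$. The set of fractional group allocations is
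$$M=\operatorname{conv}\{(w(I\cap E_c))_{c\in[C]}: I\in\mathcal I\}.$$

### 2.2 Opportunity Fairness

Let $K\ne\{0\}$ be a compact, convex, down-closed subset of $\mathbb R_+^C$, such as $M$. Let $h_K(\theta)=\max_{x\in K}\theta\cdot x$, and define the opportunity vector $a$ by $a_c=\max_{x\in K}x_c$. A point of $K$ is **opportunity fair** if it is a multiple of $a$. The ratio of optimal welfare to optimal fair welfare is therefore
$$\mathrm{PoF}(K)=\frac{h_K(\mathbf 1)}{\sum_c a_c}\,\tau(K),\qquad \tau(K)=\min\{s:a\in sK\}=\sup_{\theta\ge0,\ h_K(\theta)>0}\frac{\theta\cdot a}{h_K(\theta)}.\tag{1}$$
Since $K$ contains each $a_c\mathbf e_c$, we have $1\le\mathrm{PoF}(K)\le\tau(K)\le C$. For unweighted matroids, [7, Corollary 3.3] states that
$$\mathrm{PoF}(M)=\frac{N}{\sum_c r(c)}\ \max_{\Lambda:\,r(\Lambda)>0}\frac{\sum_{c\in\Lambda}r(c)}{r(\Lambda)}.\tag{2}$$

For each class $\mathsf X$, the **worst-case semi-random PoF** is
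$$\mathrm{PoF}_{\mathsf X}(p)=\lim_{n\to\infty}\ \sup\{\mathbb E\,\mathrm{PoF}(M):\text{markets in }\mathsf X\text{ with }N\ge n\}.$$
The only large-market assumption is thus that each single weight is negligible compared with the optimum.

## 3 Average Structure and PoF Characterization

Let $R(x)$ be the expected optimal weight, divided by $N$, when each agent is kept independently with probability $x$. Put
$$R_c=R(p_c),\qquad \mathbf R=(R_1,\dots,R_C),\qquad S=\sum_cR_c.$$
Let $\bar M$ be the Minkowski average of $M/N$ over all colorings. Equivalently, $\bar M$ is the set of normalized expected outcomes of all allocation rules. It contains $p$, and $h_{\bar M}=\mathbb E h_M/N$. Hence $\mathrm{PoF}(\bar M)=\tau(\bar M)/S$.

**Proposition 3.1.** *For fixed $p$, $\mathbb E|\mathrm{PoF}(M)-\mathrm{PoF}(\bar M)|\to0$ as $N\to\infty$, uniformly over all markets. The function $R$ is nondecreasing and $R(x)/x$ is nonincreasing. For weighted matroids, $R$ is concave.*

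In particular, our asymptotic upper bounds hold in probability as well as in expectation. Moreover, $\mathbf R\le(R_1/p_1)p$ and $S\ge CR_1$, so
$$\mathrm{PoF}_{\rm gen}(p)\le 1/(Cp_1).\tag{3}$$

With weights, $\bar M$ need not be a polymatroid, and (2) is unavailable. We replace it by two inner approximations of $\bar M$. For $\rho\in[0,1]^C$, let $K(\rho)$ be the convex hull of $K_0=\{x:0\le x\le p\}$ and the sets
$$K_j=\Big\{x:\ 0\le x\le\frac{\rho_j}{p_j}\,p,\ \ \sum_cx_c\le\rho_j\Big\},\qquad j\in[C].$$

**Proposition 3.2.** *Every market satisfies $K(\mathbf R)\subseteq\bar M$, and*
$$\mathrm{PoF}_{\rm gen}(p)=\sup_{\rho\in[0,1]^C}\mathrm{PoF}(K(\rho)).$$
*The supremum is approached by markets with unit weights.*

For matroids, the exchange property provides further allocations. Write $\ell_\beta(x)=\beta+(1-\beta)x$, and define $\beta_c\in[0,1]$ by $R_c=\ell_{\beta_c}(p_c)$.

**Proposition 3.3.** *Consider a weighted matroid with all $\beta_c>0$. Then $\bar M$ contains every $x\ge0$ such that*
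$$\sum_c\Big(\min(x_c,p_c)+\frac{(x_c-p_c)^+}{\beta_c}\Big)\le1.\tag{4}$$

One can read (4) as a budget. Group $c$ buys welfare at price $1$ up to its share $p_c$ of the optimum, and at price $1/\beta_c$ beyond that share.

## 4 Bounding the Price of Fairness

### 4.1 Unweighted Price of Fairness

For $0<P\le k/C$, define
$$\phi_k(P)=\begin{cases}\left(\dfrac{k-P}{\sqrt{(k-CP)(1-P)}+\sqrt{(C-1)(k-1)P}}\right)^2&\text{if }P<\dfrac{k-1}{C-1},\\[3mm] 1&\text{otherwise,}\end{cases}$$
and let
$$\Phi(p)=\max_{k\in[C]}\phi_k(P_k).$$

**Theorem 4.1.** *For every $p$, $\mathrm{PoF}_{\rm mat}(p)=\Phi(p)$, and partition matroids attain this value in the limit. Moreover, consider any unweighted matroid of rank $N$ and any $\eta\in(0,1)$. If*
$$\varepsilon:=\sqrt{C\,(4C+2\ln(1/\eta))/N}\le 1/8,$$
*then $\mathrm{PoF}(M)\le e^{32\varepsilon}\,\Phi(p)$ with probability at least $1-\eta$.*

*Proof sketch.* In expectation, the worst coalition in (2) consists of the $k$ smallest groups for some $k$, and the worst $R$ is affine away from $0$. Small groups are the obstacle to a uniform bound, because their ranks do not concentrate. For them we prove an approximate concavity inequality for the realized ranks. See Appendix B.4.

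Maximizing $\Phi$ at fixed $\pi$ recovers [7, Theorem 4.8], since $P_k\ge(1-(C-k)\pi)^+$ and $\phi_k(kq)$ is their function $\psi_k(q)$. (We take the argument of $\psi_k$ with denominator $k$, as in their proof.) For a particular $p$ the gain can be large. If one group has share $1/2$ and the other $C-1\ge2$ groups are equal, their bound is $C-2$, while $\Phi(p)<2$ by (3).

The sufficient condition of [7, Corollary 4.9] also becomes a characterization.

**Corollary 4.2.** *For every $p$, $\mathrm{PoF}_{\rm mat}(p)=1$ if and only if $\pi\le1/(C-1)$.*

We next determine how large the market has to be.

**Proposition 4.3.** *The following hold for unweighted matroids.*

1. *If $\pi\le1/(C-1)$ and $\zeta:=2\sqrt{C\ln(C^2/\eta)/N}<1$, then $\mathrm{PoF}(M)\le(1+\zeta)^2/(1-\zeta)^4$ with probability at least $1-\eta$.*
2. *Let $C\to\infty$ and $C\le N\le\frac12C\ln C$. For uniform $p$, there are matroids of rank $N$ with $\mathrm{PoF}(M)\to\infty$ in probability.*
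3. *Let $C\to\infty$ and $C\le N=o(C^2)$. There are distributions $p$ and matroids of rank $N$ with $\mathrm{PoF}(M)/\Phi(p)\to\infty$ in probability.*
4. *Fix $p$ with $\Phi(p)>1$. There are matroids of rank $N\to\infty$ for which $\mathrm{PoF}(M)\ge\Phi(p)+N^{-1/2}$ with probability bounded away from zero.*

### 4.2 Weighted Price of Fairness

For $\pi\in[1/C,1)$, let $\Delta_\pi$ be the set of distributions with positive entries and largest entry $\pi$. Put
$$m=\lceil1/\pi\rceil-1,\qquad \delta=1-m\pi\in(0,\pi],\qquad d=C-m-1.$$
The most unequal point in the closure of $\Delta_\pi$ is $p^*=(0,\dots,0,\delta,\pi,\dots,\pi)$, with $d$ zeros followed by $\delta$ and $m$ copies of $\pi$.

**Theorem 4.4.** *For every $\pi\in[1/C,1)$,*
$$\sup_{p\in\Delta_\pi}\mathrm{PoF}_{\rm wt}(p)=1+\max\left\{d,\ \max_{\beta\in[0,1]}\frac{\beta\,\big(d+m(1-\beta)(\pi-\delta)\big)}{(\delta+(1-\delta)\beta)(1+m\beta)}\right\}.\tag{5}$$
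*The supremum is approached by uniform matroids with at most three distinct weights. Moreover, for every $p$,*
$$\Phi(p)\le\mathrm{PoF}_{\rm wt}(p)\le2\Phi(p),$$
*and the constant $2$ is optimal for every $C\ge2$.*

*Proof sketch.* We take the fair point that exhausts the budget (4). The resulting bound increases when mass moves toward larger groups, which reduces (5) to a computation at $p^*$. The comparison with $\Phi$ follows from an averaging inequality. See Appendix B.6.

Weights change the qualitative picture: the absence of a dominant group no longer makes fairness free.

**Corollary 4.5.** *We have $\mathrm{PoF}_{\rm wt}(p)=1$ if and only if $p$ is uniform. For two groups,*
$$\mathrm{PoF}_{\rm wt}(p)=\frac{2}{1+\sqrt{2p_1}}.$$

For example, a minority of $8\%$ can lead to a welfare loss of $30\%$, and asymptotically to no more.

### 4.3 Price of Fairness under General Constraints

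**Theorem 4.6.** *For every $\pi\in[1/C,1)$,*
$$\sup_{p\in\Delta_\pi}\mathrm{PoF}_{\rm gen}(p)=\max_{y\in[\delta,\pi]}\frac{d+2-\delta/y}{1-\delta+y}\ \le\ C+1-\frac1\pi.\tag{6}$$
*Moreover, for every $p$,*
$$\Phi(p)\le\mathrm{PoF}_{\rm gen}(p)\le4\Phi(p),$$
*and no constant smaller than $4$ is valid for all $C$ and $p$.*

*Proof sketch.* Both upper bounds come from a lottery between the unconstrained optimum and the optima of the individual groups. The lower bounds follow from Proposition 3.2. See Appendix B.7.

## 5 Conclusions and Limitations

We have determined the semi-random PoF of unweighted matroids for every distribution. We have also extended the exact bound in terms of the largest group to weighted matroids and to all hereditary constraints.

Some gaps remain. For weighted matroids with $C\ge3$ and a prescribed $p$, we determine the value only within a factor of two. For general constraints and a prescribed $p$, the exact value is a $C$-dimensional optimization problem, for which we have no closed form. Our error bounds uniform in $p$ are proved only for unweighted matroids. Finally, as in [7], group membership is assumed independent of the market.

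## Appendix A. Further Related Works

**The Price of Fairness.** Opportunity fairness is modeled on the Kalai–Smorodinsky solution [10]. Worst-case bounds for its lexicographic variant over arbitrary convex utility sets appear in [2, 5]. They depend on the number of players and on their maximal utilities, and they do not involve random groups.

**Fair matroid allocation.** The works [8, 9, 12] design algorithms for optimizing over a matroid under group constraints. The closest work on the welfare lost to such constraints is [7].

**Techniques.** From [7] we take formula (2), the function $R$, the idea of replacing $R$ by chords, and the two-block form of the extremal unweighted matroids. Concavity of $R$ comes from [4]. Concentration comes from [3], applied as in [13]. The exchange estimate in Proposition 3.3 is of a kind familiar from matroid prophet inequalities [11]. The set $K(\rho)$ is suggested by the classical fact that the Marcinkiewicz norm is the smallest rearrangement-invariant norm with a given fundamental function [1, Chapter 2].

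## Appendix B. Missing Proofs

### B.1 Proof of Proposition 3.1

**Lemma B.1.** *Let $(\xi_e)$ be independent and let $Z=\max_i\sum_e z_{i,e}(\xi_e)$, where the index sets are finite and each $z_{i,e}$ takes values in $[0,1]$. Then, for $v>0$,*
$$\mathbb P\big(|\sqrt Z-\sqrt{\mathbb EZ}|>v\big)\le2e^{-v^2/2}.$$

*Proof.* Let $Z_e$ be the same maximum with the term $e$ omitted. It does not depend on $\xi_e$. Evaluating at an index optimal for $Z$ gives $0\le Z-Z_e\le1$ and $\sum_e(Z-Z_e)\le Z$. For such *self-bounding* variables with mean $\mu$, [3] gives
$$\mathbb P(Z\ge\mu+s)\le e^{-s^2/(2\mu+2s/3)},\qquad \mathbb P(Z\le\mu-s)\le e^{-s^2/(2\mu)}.$$
For the upper tail take $s=2v\sqrt\mu+v^2$, which satisfies $s^2\ge v^2(2\mu+s)$. For the lower tail we may assume $v\le\sqrt\mu$, and we take $s=2v\sqrt\mu-v^2\ge v\sqrt\mu$. ∎

The lemma applies to binomial variables, to $r(\Lambda)$, and to $h_M(\theta)$ for $\theta\in[0,1]^C$. It also applies to $\sum_{c\in\Lambda}r(c)$, by maximizing over tuples $(I_c)_{c\in\Lambda}$ of feasible sets.

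*Proof of Proposition 3.1.* For each $\theta\in[0,1]^C$, Lemma B.1 shows that $h_M(\theta)/N-h_{\bar M}(\theta)\to0$ in probability, uniformly over markets. Both functions are $1$-Lipschitz for the supremum norm, so a finite net makes the convergence uniform in $\theta$. In (1) we may normalize $\max_c\theta_c=1$, and then $h_{\bar M}(\theta)\ge p_1$. Thus $\mathrm{PoF}(M)-\mathrm{PoF}(\bar M)\to0$ in probability. Both terms are at most $C$, so the convergence also holds in mean.

Monotonicity of $R$ is clear. For $x\le y$, thinning a $y$-sample with retention probability $x/y$ keeps, in expectation, a fraction $x/y$ of its optimal set. Hence $R(x)\ge(x/y)R(y)$.

For a matroid, the weighted rank function $f$ is submodular. If $E(x)$ denotes an $x$-sample, then
$$NR'(x)=\sum_e\mathbb E\big[f(E(x)\cup \{e\})-f(E(x)\setminus\{e\})\big]$$
is nonincreasing in $x$, so $R$ is concave. ∎

### B.2 Proof of Proposition 3.2

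Take $\rho=\mathbf R$. Since $p\in\bar M$, we have $K_0\subseteq\bar M$. Every point of $K_j$ is dominated by a point with coordinates $R_jq_cp_c/p_j$, where $q\in[0,1]^C$ and $\sum_cq_cp_c=p_j$.

Keep each agent of color $c$ with probability $q_c$. The kept set is a $p_j$-sample. Conditionally on this set, each of its agents has color $c$ with probability $q_cp_c/p_j$. Choosing an optimal subset of the kept set without looking at colors therefore realizes the required point in expectation.

Thus $K(\mathbf R)\subseteq\bar M$. Both sets have opportunity vector $\mathbf R$ and optimal welfare $1$, so $\mathrm{PoF}(\bar M)\le\mathrm{PoF}(K(\mathbf R))$.

Conversely, fix $\rho$ and take $C+1$ disjoint blocks of unit-weight agents. Block $0$ has $n$ agents and capacity $n$. Block $j\ge1$ has $\lfloor n\rho_j/p_j\rfloor$ agents and capacity $\lfloor n\rho_j\rfloor$. A set is feasible if it lies in one block and respects that block's capacity. Then $N=n$, and $h_M(\theta)/n\to h_{K(\rho)}(\theta)$ for each $\theta\ge0$ by the law of large numbers. Formula (1) gives $\mathrm{PoF}_{\rm gen}(p)\ge\mathrm{PoF}(K(\rho))$. ∎

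### B.3 Proof of Proposition 3.3

**1. An exchange allocation.** Fix $j\in[C]$ and $\Gamma\subseteq[C]\setminus\{j\}$. We show that $\bar M$ contains the point $v$ given by
$$v_c=p_c\ \ (c\in\Gamma),\qquad v_j=p_j+\beta_j(1-p_j-p_\Gamma),\qquad v_c=0\ \text{ otherwise}.$$

Fix an ordering of $E$ by nonincreasing weight. Let $B$ and $B_j$ be the greedy bases of $E$ and $E_j$. An element not spanned by its predecessors is not spanned by its predecessors in $E_j$, so $B\cap E_j\subseteq B_j$.

Condition on $E_j$ and contract $B\cap E_j$. In the contraction, $X=B\setminus E_j$ and $Y=B_j\setminus B$ are disjoint independent sets. The set $D=B\cap E_\Gamma$ contains each element of $X$ with probability $q=p_\Gamma/(1-p_j)$. Extend $D$ greedily by elements of $Y$.

Let $Y'$ be an initial segment of $Y$. By augmentation, there is $X'\subseteq X$ with $|X'|\le|Y'|$ such that $Y'\cup(X\setminus X')$ is independent. We may choose $X'$ as a function of $E_j$ and $Y'$ only. The number of elements added from $Y'$ is
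$$\operatorname{rank}(D\cup Y')-|D|\ge|Y'|-|D\cap X'|,$$
and its conditional expectation is at least $(1-q)|Y'|$. Integrating over weight thresholds shows that the added weight has conditional expectation at least $(1-q)w(Y)$.

Finally, $\mathbb Ew(Y)=N(R_j-p_j)=N\beta_j(1-p_j)$. The union of $B\cap E_j$, $D$ and the added elements is feasible, and its normalized expected outcome dominates $v$.

**2. Duality.** Let $x$ satisfy (4), and let $\theta\ge0$. Choose $j$ maximizing $\theta_j\beta_j$, and call this maximum $\lambda$. Let $\Gamma=\{c\ne j:\theta_c>\lambda\}$. For every $c$,
$$\theta_cx_c\le\lambda\Big(\min(x_c,p_c)+\frac{(x_c-p_c)^+}{\beta_c}\Big)+(\theta_c-\lambda)^+p_c.$$
Summing over $c$ and using $\theta_j\ge\lambda$, we obtain
$$\theta\cdot x\le\lambda+\sum_{c\in\Gamma\cup\{j\}}(\theta_c-\lambda)p_c=\theta\cdot v\le h_{\bar M}(\theta).$$
Since $\bar M$ is compact, convex and down-closed, $x\in\bar M$. ∎

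### B.4 Proof of Theorem 4.1 and Corollary 4.2

Define
$$f_k(\beta,P)=\frac{k\beta+(1-\beta)P}{\ell_\beta(P)\,(1+(C-1)\beta)}.$$

**Lemma B.2.** *For $0<P\le k/C$, we have $\max_{\beta\in[0,1]}f_k(\beta,P)=\phi_k(P)$. This value exceeds $1$ exactly when $P<(k-1)/(C-1)$.*

*Proof.* Put $u=P+(k-P)\beta\in[P,k]$. Then
$$\frac{(k-P)^2}{f_k(\beta,P)}=\frac{\big((1-P)u+(k-1)P\big)\big((C-1)u+k-CP\big)}{u}.$$
If $P=1$, then $k=C$ and $f_k\equiv1$. Otherwise the right side is convex in $u$. It decreases up to $u_*$ and increases afterwards, where
$$u_*^2=\frac{(k-1)P(k-CP)}{(1-P)(C-1)}\le k^2.$$
Let $g=k-1-(C-1)P$. Then $k-1=(C-1)P+g$ and $k-CP=1-P+g$, so $u_*>P$ exactly when $g>0$.

If $g\le0$, the maximum of $f_k$ is at $\beta=0$, where $f_k=1$. If $g>0$, the maximum is strictly larger, and substituting $u_*$ gives $\phi_k(P)$. ∎

Corollary 4.2 follows from this lemma and Theorem 4.1. Indeed, $\Phi(p)=1$ exactly when $P_k\ge(k-1)/(C-1)$ for all $k$. For $k=C-1$ this condition says $\pi\le1/(C-1)$, and it implies the others because $P_k\ge1-(C-k)\pi$.

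We also record that $f_k(\beta,P_k)\ge k\beta/((\beta+P)(1+C\beta))$ whenever $P\ge P_k$. Taking $P=p_\Lambda$ and $\beta=\sqrt{P/C}$ gives, for every nonempty $\Lambda$,
$$\Phi(p)\ge\frac{|\Lambda|}{(1+\sqrt{Cp_\Lambda})^2}.\tag{7}$$

**Lemma B.3.** *Let $g:[0,1]\to[0,1]$ be concave and nondecreasing, with $g(1)=1$. For every nonempty $\Lambda$,*
$$\sum_{c\in\Lambda}g(p_c)\le\Phi(p)\,g(p_\Lambda)\sum_{c\in[C]}g(p_c).$$

*Proof.* Let $\Lambda_0$ maximize $\sum_{c\in\Lambda}g(p_c)/g(p_\Lambda)$, and call the maximum $\mu$. We first show that some set $[k]$ is a maximizer.

We may assume $\Lambda_0\ne[C]$. Let $b+ax\ge g(x)$ be a supporting line at $p_{\Lambda_0}$, so that $b\ge0$. Then $\sum_{c\in\Lambda_0}(g(p_c)-\mu ap_c)=\mu b\ge0$. The set $\{c:g(p_c)\ge\mu ap_c\}$ is therefore nonempty. It has the form $[k]$ because $g(x)/x$ is nonincreasing. Hence
$$\sum_{c\le k}g(p_c)\ge\mu(b+aP_k)\ge\mu\, g(P_k).$$

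Now let $\ell_\beta$ be the line through $(p_k,g(p_k))$ and $(1,1)$. We have $\beta\in[0,1]$. By concavity, $g\le\ell_\beta$ on $[0,p_k]$ and $g\ge\ell_\beta$ on $[p_k,1]$. Consequently
$$\frac1{g(P_k)}\cdot\frac{\sum_{c\le k}g(p_c)}{\sum_cg(p_c)}\le\frac1{\ell_\beta(P_k)}\cdot\frac{\sum_{c\le k}\ell_\beta(p_c)}{\sum_c\ell_\beta(p_c)}=f_k(\beta,P_k)\le\Phi(p).\qquad∎$$

*Proof of Theorem 4.1.* Write $\Phi=\Phi(p)$ and
$$X_\Lambda=r(\Lambda)/N,\qquad Z_\Lambda=\sum_{c\in\Lambda}X_c,\qquad \sigma=\varepsilon/\sqrt C.$$

**1. A good event.** With probability at least $1-\eta$, for all $\Lambda$ and all $c\in\Lambda$,
$$\big|\sqrt{X_\Lambda}-\sqrt{R(p_\Lambda)}\big|\le\sigma,\qquad\big|\sqrt{Z_\Lambda}-\sqrt{\mathbb EZ_\Lambda}\big|\le\sigma,\tag{8}$$
$$\sqrt{X_\Lambda-X_c}\ge\sqrt{(1-X_c)\,\frac{p_\Lambda-p_c}{1-p_c}}-\sigma.\tag{9}$$
For (9), condition on $E_c$ and extend a basis of $E_c$ to a basis of $E$. Each of the $N-r(c)$ added elements lies in $E_\Lambda$ independently with probability $(p_\Lambda-p_c)/(1-p_c)$. The number that do is a lower bound on $r(\Lambda)-r(c)$.

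By Lemma B.1, each inequality in (8) and (9) fails with probability at most $2\eta e^{-2C}$. There are at most $(2+C/2)2^C\le e^{2C}/2$ of them.

Work on this event. Fix $\Lambda$ with $y:=X_\Lambda>0$, and put $k=|\Lambda|$ and $P=p_\Lambda$. By (2), it suffices to bound
$$Q=\frac{Z_\Lambda}{y\,Z_{[C]}}.$$
Since $Z_{[C]}\ge1$, we have $Q\le Z_\Lambda/y\le k$, so we may assume $k\ge2$. By (8), we also have $S\le(1+\varepsilon)^2Z_{[C]}$.

**2. Large and very small coalitions.** If $y\ge1/(16C)$, then $\sigma\le4\varepsilon\sqrt y\le4\varepsilon\sqrt{Z_\Lambda}$. Lemma B.3 with $g=R$, together with (8), gives
$$Q\le\Phi\,\frac{(1+4\varepsilon)^2(1+\varepsilon)^2}{(1-4\varepsilon)^2}\le e^{26\varepsilon}\Phi.$$
If $\sqrt P\le16\sigma$, then (7) gives $Q\le k\le(1+16\varepsilon)^2\Phi\le e^{32\varepsilon}\Phi$.

**3. The remaining coalitions.** Suppose that $y<1/(16C)$ and $\sqrt P>16\sigma$. Put $\gamma=2\sigma\sqrt P<P/8$. From (8) and $R(P)\ge P$ we get $y\ge P-\gamma$, and hence $\gamma\le y/7$. The line $\ell$ through $(P,y+\gamma)$ and $(1,1)$ therefore has slope $\alpha\in[3/4,1]$.

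For $c\in\Lambda$, the quantity $\nu=(1-X_c)(P-p_c)/(1-p_c)$ is at most $P$. So (9) gives $y-X_c\ge\nu-2\sigma\sqrt\nu\ge\nu-\gamma$. Rearranging,
$$X_c\le\ell(p_c)\qquad(c\in\Lambda).\tag{10}$$

*Case $8y\ge\sqrt{P/C}$.* Here $\gamma\le16\varepsilon y$. For $c\in\Lambda$, (8) gives $X_c-R_c\le2\sigma\sqrt y\le\varepsilon/C$. Thus $X_c\le g(p_c)$ for the concave function $g=\min(\ell,R+\varepsilon/C)$. Lemma B.3 yields $Z_\Lambda\le\Phi\,(y+\gamma)(S+\varepsilon)$. Therefore
$$Q\le\Phi\,(1+16\varepsilon)\big((1+\varepsilon)^2+\varepsilon\big)\le e^{19\varepsilon}\Phi.$$

*Case $8y<\sqrt{P/C}$.* Summing (10) and using $k-1\ge k/2$, we get
$$Z_\Lambda\le k(y+\gamma)-\alpha(k-1)P\le k(y-P/4).$$
Hence, by (7),
$$Q\le k\big(1-2\sqrt{CP}\big)\le\frac{k}{(1+\sqrt{CP})^2}\le\Phi.$$

This proves the finite bound. Taking $\eta=1/N$ and using $\mathrm{PoF}(M)\le C$ gives $\mathrm{PoF}_{\rm mat}(p)\le\Phi$.

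**4. Lower bound.** Choose $k$ and $\beta$ with $f_k(\beta,P_k)=\Phi$, and put $b=\lfloor\beta N\rfloor$. Take $N-b$ unconstrained agents, together with a block of $\lceil2N/p_1\rceil$ agents of capacity $b$. With probability tending to one, every group has at least $b$ agents in the block.

Let $Y\sim\mathrm{Bin}(N-b,P_k)$ be the number of unconstrained agents in $E_{[k]}$. On the event above, (2) gives
$$\mathrm{PoF}(M)\ge\frac{N}{N+(C-1)b}\cdot\frac{kb+Y}{b+Y}.\tag{11}$$
The right side converges to $\Phi$ in probability. ∎

### B.5 Proof of Proposition 4.3

**Part 1.** Singletons contribute at most $1$ to (2). If $|\Lambda|=k\ge2$, then $p_\Lambda\ge(k-1)/(C-1)\ge k/(2C)$. So both $r(\Lambda)$ and $\sum_{c\in\Lambda}r(c)$ have mean at least $Nk/(2C)$.

Apply Lemma B.1 with $v^2=2k\ln(C^2/\eta)$. All these variables lie between $(1-\zeta)^2$ and $(1+\zeta)^2$ times their means, except with probability at most
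$$4\sum_{k\ge2}\binom Ck\Big(\frac{\eta}{C^2}\Big)^k\le4\Big(\frac\eta C\Big)^2\le\eta.$$
The claim follows from (2) and Lemma B.3, since $\Phi(p)=1$.

**Parts 2 and 3.** Take $N-1$ unconstrained agents and one block of capacity $1$. Make the block large enough to meet every group with probability tending to one. Let $J$ be the number of groups with no unconstrained agent. Applying (2) to these groups gives
$$\mathrm{PoF}(M)\ge\frac{NJ}{N-1+C}\ge\frac J2.$$
The indicators defining $J$ are pairwise negatively correlated, so $\operatorname{Var}J\le\mathbb EJ$. Hence $J/\mathbb EJ\to1$ in probability whenever $\mathbb EJ\to\infty$.

In Part 2, $\mathbb EJ\ge Ce^{-N/(C-1)}\to\infty$. In Part 3, take $p_1=\dots=p_{C-1}=1/N$. Then $\mathbb EJ\ge(C-1)/e$, while $\Phi(p)\le N/C=o(C)$ by (3).

**Part 4.** If $\Phi(p)>1$, the parameters in (11) satisfy $k\ge2$ and $0<\beta<1$. Up to $O(1/N)$, the right side of (11) is a fixed smooth function of $Y/(N-b)$. At $P_k$ this function equals $\Phi(p)$ and has a strictly negative derivative. The central limit theorem gives the claim. ∎

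### B.6 Proof of Theorem 4.4 and Corollary 4.5

The next lemma is used for both comparisons with $\Phi$.

**Lemma B.4.** *Let $\beta\in(0,1]$ and $A=\Phi(p)(1+(C-1)\beta)$. Let $k\in[C]$ satisfy $k>A$. Define weights $\omega_c=(c-A)^+-(c-1-A)^+\in[0,1]$, so that $\sum_{c\le k}\omega_c=k-A$. For $z_1\le\dots\le z_k$, put*
$$\bar z=\frac1{k-A}\sum_{c\le k}\omega_cz_c.$$
*If $F$ is nonnegative, nonincreasing and convex on $[z_1,z_k]$, then*
$$\beta(k-A)F(\bar z)\le(A-1)(1-\beta)\sum_{c\le k}p_cF(z_c).$$

*Proof.* For every $i$, the inequality $f_i(\beta,P_i)\le\Phi(p)$ gives
$$\beta\sum_{c\le i}\omega_c=\beta(i-A)^+\le(A-1)(1-\beta)P_i.$$
Sum by parts against the nonnegative nonincreasing sequence $F(z_c)$, and apply Jensen's inequality on the left. ∎

*Proof of Theorem 4.4.*

**1. A fair allocation.** By concavity of $R$, the chord slopes $1-\beta_c=(1-R_c)/(1-p_c)$ are nonincreasing. Thus $\beta_1\le\dots\le\beta_C$. If $\beta_1=0$, then $\mathbf R=p$ and $\mathrm{PoF}(\bar M)=1$. Assume from now on that $\beta_1>0$, so that $S>1$.

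Choose $t$ such that $x=t\mathbf R$ satisfies (4) with equality. Since $R_c/p_c$ is nonincreasing, $\{c:x_c>p_c\}=[k]$ for some $k\ge0$. Since $\sum_cx_c\le1$, we have $k\le C-1$.

Set $\theta_c=1/\beta_c$ for $c\le k$ and $\theta_c=1$ for $c>k$. Equality in (4) then reads $t\,\theta\cdot\mathbf R=\theta\cdot p$. By Proposition 3.3,
$$\tau(\bar M)\le\frac{\theta\cdot\mathbf R}{\theta\cdot p},\qquad \mathrm{PoF}(\bar M)\le V:=\frac{\sum_c\theta_c\,\ell_{\beta_c}(p_c)}{(\theta\cdot p)\sum_c\ell_{\beta_c}(p_c)}.\tag{12}$$
If $k=0$, then $V=1$, so assume $k\ge1$.

**2. Upper bound in (5).** We regard $V$ as a function of $\theta$, $(\beta_c)$ and $p$, and modify these variables without decreasing it.

First, lower $\beta_c$ to $\beta_k$ for every $c>k$. The quantity $(\theta\cdot p)V$ is a weighted average of the $\theta_c$, and we have only reduced the weights of its smallest entries. So $V$ does not decrease. The three sequences $\theta_c$, $\theta_c\beta_c$ and $-\beta_c$ are now nonincreasing.

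Second, write
$$V=\frac{1+\big(\sum_c\theta_c\beta_c(1-p_c)\big)\big/\big(\sum_c\theta_cp_c\big)}{1+\sum_c\beta_c(1-p_c)}.$$
The partial sums of $p^*$ are $(1-(C-i)\pi)^+\le P_i$. Hence $\sum_cz_cp_c^*\le\sum_cz_cp_c$ for every nonincreasing sequence $z$. Replacing $p$ by $p^*$ therefore does not decrease $V$.

Now let $j=d+1$ and $\beta=\beta_j$. Let $\bar\theta$ be the average of $\theta_c$ over $c>j$, and let $T=\sum_{c>j}\ell_{\beta_c}(\pi)\ge m\ell_\beta(\pi)$. We use $\theta_c\beta_c\le1$ for $c\le d$, and Chebyshev's sum inequality for $c>j$. This gives
$$V\le\frac{d+\theta_j\ell_\beta(\delta)+\bar\theta\,T}{(\theta_j\delta+\bar\theta(1-\delta))(\ell_\beta(\delta)+T)}\le\frac{d+\theta_j\ell_\beta(\delta)+\bar\theta\, m\ell_\beta(\pi)}{(\theta_j\delta+\bar\theta(1-\delta))(1+m\beta)}.$$
For the second inequality, the middle expression is nonincreasing in $T$ because $\bar\theta\le\theta_j$, and $\ell_\beta(\delta)+m\ell_\beta(\pi)=1+m\beta$.

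The last expression is linear-fractional in $(\theta_j,\bar\theta)$ on the triangle $1\le\bar\theta\le\theta_j\le1/\beta$, so it is maximized at a vertex. At the two vertices with $\theta_j=\bar\theta$, it is at most $1+d$. At $(1/\beta,1)$, it equals
$$\frac{d+\ell_\beta(\delta)/\beta+m\ell_\beta(\pi)}{(\ell_\beta(\delta)/\beta)(1+m\beta)}=1+\frac{\beta\,(d+m(1-\beta)(\pi-\delta))}{\ell_\beta(\delta)(1+m\beta)}.\tag{13}$$
This proves the upper bound in (5).

**3. Lower bound in (5).** Fix $\beta\in(0,1]$. For small $\epsilon>0$, let
$$p^\epsilon=(\epsilon,\dots,\epsilon,\ \delta-d\epsilon,\ \pi,\dots,\pi)\in\Delta_\pi.$$
Take the uniform matroid of rank $n$ on the following agents:

- $n$ agents of weight $1$;
- $\lceil2n/\delta\rceil$ agents of weight $\beta$;
- $\lceil2n/\epsilon\rceil$ agents of weight $\sqrt\epsilon$.

Then $N=n$. As $n\to\infty$, $r(c)/n$ tends to $\ell_\beta(p_c^\epsilon)$ for $c>d$, and to $\sqrt\epsilon+O(\epsilon)$ for $c\le d$.

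Let $\theta_c=\epsilon^{-1/2}$ for $c\le d$, let $\theta_{d+1}=1/\beta$, and let $\theta_c=1$ otherwise. A feasible set has at most $n$ agents, so
$$\frac{h_M(\theta)}n\le1+\frac1n\sum_c\sum_{e\in E_c}(\theta_cw_e-1)^+\ \longrightarrow\ \frac{\ell_\beta(\delta)}\beta+O(\sqrt\epsilon).$$
By (1), letting $\epsilon\to0$ gives the value (13). Taking $\theta_{d+1}=1$ instead gives $1+d/(1+m\beta)$, which tends to $1+d$ as $\beta\to0$.

**4. The factor two.** Return to the original variables in (12). Put $\beta=(S-1)/(C-1)\in(0,1]$, so that the constant in Lemma B.4 is $A=\Phi(p)S>1$. We must show that $\tau(\bar M)\le2A$. Since $\tau(\bar M)\le C$, we may assume $C>2A$.

Let $a=\sum_{c\le k}p_c(1/\beta_c-1)$. Then $\theta\cdot p=1+a$, and
$$\theta\cdot\mathbf R=a+S+\sum_{c\le k}(1-R_c)\le a+A+\sum_{c\le k}(1-\beta_c).$$
It therefore suffices to prove
$$\sum_{c\le k}(1-\beta_c)\le A+(2A-1)a.\tag{14}$$

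This is clear if $k\le A$. Otherwise, apply Lemma B.4 with $z_c=\beta_c$ and $F(z)=1/z-1$. It gives
$$(A-1)a\ge\frac\beta{\bar z}\,(k-A)(1-\bar z).$$
Since $k\le C-1$, we also have
$$(C-1)\beta=\sum_c\beta_c(1-p_c)\ge\sum_{c\le C-1}\beta_c\ge(C-1-A)\bar z.$$
As $C>2A$, it follows that $\beta/\bar z\ge(A-1)/(2A-1)$. Hence $(2A-1)a\ge(k-A)(1-\bar z)$. Finally, $\sum_{c\le k}(1-\omega_c)=A$, so the left side of (14) is at most $A+(k-A)(1-\bar z)$. This proves (14).

For optimality when $C\ge3$, take $\pi=1/(C-1)$. Then $\Phi\equiv1$ on $\Delta_\pi$, while $d=1$ in (5). For $C=2$, let $p_1\to0$ in Corollary 4.5. ∎

*Proof of Corollary 4.5.* For $C=2$ we have $m=1$, $d=0$ and $\delta=p_1$. With $z=\beta/(1-\beta)$, the fraction in (5) becomes
$$\frac{1-2p_1}{1+2p_1+2z+p_1/z}.$$
Its maximum is $(1-\sqrt{2p_1})/(1+\sqrt{2p_1})$, which gives the stated formula.

For uniform $p$ we have $d=0$ and $\delta=\pi$, so (5) equals $1$. For non-uniform $p$, take the uniform matroid of rank $n$ with $n$ agents of weight $1$ and $\lceil2n/p_1\rceil$ agents of weight $1/2$. Then $r(c)/n\to(1+p_c)/2$. For $\theta=(2,1,\dots,1)$, we have $h_M(\theta)/n\le1+p_1+o(1)$ in probability. By (1),
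$$\mathrm{PoF}_{\rm wt}(p)\ge\frac1{1+p_1}+\frac1{C+1},$$
which exceeds $1$ because $p_1<1/C$. ∎

### B.7 Proof of Theorem 4.6

Fix $i\in[C]$ and put $s=R_i/p_i$. Since $R_c/p_c$ is nonincreasing,
$$\mathbf R\le s\,p+\sum_{c\le i}\Big(1-\frac{sp_c}{R_c}\Big)R_c\mathbf e_c,$$
and all the coefficients are nonnegative. Both $p$ and $R_c\mathbf e_c$ lie in $\bar M$. Therefore
$$\tau(\bar M)\le i+s\Big(1-\sum_{c\le i}\frac{p_c}{R_c}\Big).\tag{15}$$

**1. Upper bound in (6).** Take $i=C$, so that $s\ge1$. Put $z_c=R_c/s\in[p_c,\pi]$, $u_c=p_c/z_c\in(0,1]$, and $u=\sum_cu_c-m$. Then $u\ge1/\pi-m=\delta/\pi$, and (15) gives
$$\mathrm{PoF}(\bar M)\le\frac{s+\sum_c(1-u_c)}{s\sum_cz_c}\le\frac{d+2-u}{\sum_cz_c}.$$
If $u\ge1$, this is at most $d+1$, which is the value in (6) at $y=\delta$.

If $u<1$, let $j=d+1$ and $H=\sum_{c>j}z_c\le m\pi=1-\delta$. The sequence $z_c$ is nondecreasing, so
$$1=\sum_cu_cz_c\le z_j\sum_cu_c+\sum_{c>j}(z_c-z_j)=uz_j+H.$$
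It follows that
$$\sum_cz_c\ge H+\frac{1-H}u\ge1-\delta+\frac\delta u.$$
Thus $\mathrm{PoF}(\bar M)$ is at most the value in (6) at $y=\delta/u\in[\delta,\pi]$. The last inequality of (6) holds because $d+2-\delta/\pi=C+1-1/\pi$.

**2. Lower bound in (6).** Fix $y\in[\delta,\pi]$ and take $p=p^\epsilon$ as in Appendix B.6. Apply Proposition 3.2 with
$$\rho=(\sqrt\epsilon,\dots,\sqrt\epsilon,\ y,\ 0,\dots,0).$$
For small $\epsilon$, the opportunity vector of $K(\rho)$ is $a=(\sqrt\epsilon,\dots,\sqrt\epsilon,y,\pi,\dots,\pi)$. Let
$$\theta=\big(\epsilon^{-1/2},\dots,\epsilon^{-1/2},\ 1/y,\ \theta_0,\dots,\theta_0\big),\qquad\theta_0=\frac{1-\delta/y}{1-\delta}\in[0,1].$$
We bound $\theta\cdot x$ on each nontrivial piece of $K(\rho)$.

- On $K_0$, it is at most $\theta\cdot p^\epsilon\le1+d\sqrt\epsilon$.
- On $K_c$ with $c\le d$, it is at most $1$.
- On $K_{d+1}$, the first $d$ coordinates are $O(\epsilon)$ and the others sum to at most $y$. So it is at most $1+O(\sqrt\epsilon)$.

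Moreover, $\theta\cdot a=d+2-\delta/y$ and $\sum_ca_c\to1-\delta+y$. Formula (1) gives the lower bound as $\epsilon\to0$.

**3. The factor four.** Let $k\le C-1$ be the largest index with $\sum_{c\le k}p_c/R_c\le1$. Then $\sum_{c\le k+1}p_c/R_c\ge1$. For $k=C-1$ this holds because every $R_c\le1$. So (15) gives $\tau(\bar M)\le k+1$.

Put $A=2\Phi(p)$, and suppose for a contradiction that $k+1>2AS$. Then $k>2A-1>A$. Apply Lemma B.4 with $\beta=1/(C-1)$, $z_c=R_c$ and $F(z)=1/z$. It gives
$$k-A\le(A-1)(C-2)\bar z.\tag{16}$$

The definition of $k$ implies $P_k\le R_k$. Therefore
$$S-1\ge\sum_{c\le k}(R_c-p_c)\ge(k-A)\bar z-R_k,\qquad S\ge(k-A)\bar z+(C-k)R_k.$$
Add these inequalities, and use $R_k\ge\bar z$ and $k\le C-1$. We get
$$2S-1\ge(C+k-2A-1)\bar z\ge(C-2)\bar z.$$
By (16), $k\le A+(A-1)(2S-1)\le2AS-1$, which is a contradiction. Hence $\mathrm{PoF}(\bar M)\le(k+1)/S\le4\Phi(p)$.

**4. Optimality of the factor four.** Fix $k\ge3$, let $C>k$, and put $\pi=1/(C-k+1)$. Take $k$ groups of share $\pi/k$ and $C-k$ groups of share $\pi$.

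For $\rho=(\pi,\dots,\pi)$, every group has opportunity $\pi$ in $K(\rho)$. The first $k$ groups together receive at most $\pi$ at any point of $K(\rho)$. By Proposition 3.2,
$$\mathrm{PoF}_{\rm gen}(p)\ge\frac k{C\pi}\ \xrightarrow[C\to\infty]{}\ k.$$

On the other hand, $P_i$ is affine in $i$ on $[1,k]$ and on $[k,C]$. For fixed $\beta$, the function $i\mapsto f_i(\beta,P_i)$ is thus linear-fractional on each interval, and it is maximized at some $i\in\{1,k,C\}$. Consequently
$$\Phi(p)=\phi_k(\pi)\ \xrightarrow[C\to\infty]{}\ \frac{k^2}{4(k-1)}.$$
The ratio $\mathrm{PoF}_{\rm gen}(p)/\Phi(p)$ is therefore asymptotically at least $4(k-1)/k$, and $k$ is arbitrary. ∎
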